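# AdS/CFT vertices in superspace

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We extend the correspondence between AdS$_5\times$S$^5$ superspace and 4D N=4 projective superspace from free supergravity to contact interactions. We classify the local supersymmetric 4-point vertices, and the maximally U(1)-violating $n$-point ones, at finite radius and for any number of derivatives. Up to terms that do not affect boundary correlators, each is the chiral superspace integral of a unique local vertex for one 10D scalar. Its correlators, for all Kaluza-Klein modes and all superpartners, are given by one scalar Witten diagram. For contact interactions this proves the existence of the scalar effective action proposed by Abl, Heslop and Lipstein, and extends it to higher points. (The application to the string needs an assumption on the lower-point vertices, which we state.)

## 1. Introduction

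Half-BPS correlators of N=4 Yang-Mills at strong coupling are simplest when all the Kaluza-Klein modes of S$^5$ are kept together. For free supergravity, Siegel showed how to do this in superspace [1]. The 10D field equations are solved in terms of a boundary function of 4D projective superspace and a ninth bosonic coordinate, whose powers label the modes. Here we continue that solution into the bulk in closed form, and use it to find the contact interactions and their correlators.

There are four groups of related results.

(1) The closest is the proposal of Abl, Heslop and Lipstein [2], partly inspired by the hidden conformal symmetry of [3]. They proposed that the tree-level $\alpha'$ corrections to all half-BPS 4-point functions come from a local quartic action for a single scalar on AdS$_5\times$S$^5$. They motivated it by the chiral superfield of flat space and checked it against known correlators, but stated that they had not proven it exists.

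(2) The 4-point function has since been computed order by order in the curvature. Five corrections are known for arbitrary modes, from worldsheet factorization, integrability and further assumptions [4]. The first has also been obtained for the lowest mode from string field theory [5]. Those calculations give coefficients, which ours does not. We determine the form of the contact terms at every order, from locality and supersymmetry.

(3) In flat space, a maximally U(1)-violating vertex is $\delta^{16}(Q)$ times a polynomial in the momenta [6]. On the boundary, the corresponding correlators are a nilpotent invariant times one function [7], and have been studied at strong coupling for the stress-tensor multiplet [8]. This factorization does not say that the function comes from anything local in 10D. The flat-space argument divides by Mandelstam invariants, which in AdS$_5\times$S$^5$ become noncommuting operators. Carrying out that division is our main step.

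(4) The bulk chiral superfield and its boundary values were described in [9], and its bulk-to-bulk propagator was found in [10]. Half-BPS bulk superfields have been generated from one state by symmetry transformations [11], and similar expressions occur as instanton profiles [12]. Our bulk-to-boundary propagator combines these ideas with the scalar propagator of [2]. It serves here as a tool.

The result is a one-to-one correspondence, for every $n\ge4$, between two sets:

- local, isometry-invariant $n$-point vertices of a massless scalar on AdS$_5\times$S$^5$, modulo total derivatives and the field equation;
- the boundary supercorrelators produced by local, PSU(2,2|4)-invariant, maximally U(1)-violating $n$-point vertices of linearized IIB supergravity.

For $n=4$ the U(1) condition can be dropped. We do not assume that the supergravity vertex can be written in superspace, or in terms of field strengths.

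Section 2 gives the superspaces and the propagator between them. Section 3 treats scalar vertices. Section 4 contains the classification, and section 5 translates it to the boundary, with examples and the application to the string.

## 2. Superspaces

### 2.1. Algebra

We complexify, so the symmetry algebra is $\mathfrak g=\mathfrak{psl}(4|4)$, and fields are independent of their conjugates. The radius is 1. With the 4 conformal spinor indices first and the 4 internal ones last, an element of $\mathfrak g$ is

$$\begin{pmatrix}E_A&\epsilon\\ \bar\epsilon&E_S\end{pmatrix}$$

The traceless diagonal blocks form the isometry algebra $\mathfrak g_0$. Let $Q_\alpha$ ($\alpha=1,\dots,16$) generate $\epsilon$, and let $\bar Q^\alpha$ be the basis for $\bar\epsilon$ dual under the supertrace. The $Q$'s anticommute among themselves, as do the $\bar Q$'s. Their products $Q^{16}$ and $\bar Q^{16}$ commute with $\mathfrak g_0$, since $\mathfrak g_0$ is semisimple.

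Through the supertrace, any element of $\mathfrak g_0$ is a linear function of $E=(E_A,E_S)$. In this sense $\{Q_\alpha,\bar Q^\beta\}$ is the matrix of the map $\epsilon\mapsto E_A\epsilon-\epsilon E_S$. Its determinant is

$$t(E)=\prod_{a,b=1}^4(\mu_a-\nu_b)$$

where $\mu_a$ and $\nu_b$ are the eigenvalues of $E_A$ and $E_S$.

A 10D momentum $k=(k_A,k_S)$ at a point defines an $E(k)$, by pairing $k$ with the Killing vectors. The blocks of $E(k)$ are proportional to $k_A$ and $k_S$ contracted with 5D Dirac matrices. Their eigenvalues are therefore $\pm\mu$ and $\pm\nu$, each twice. The 10D metric is the one given by the supertrace [13], so $k^2\propto\mu^2-\nu^2$. Thus

$$t(E(k))=(\mu^2-\nu^2)^8=c\,(k^2)^8,\qquad c\ne0 \tag{1}$$

### 2.2. Projective

The boundary coordinates $w$ of [1] are the $2\times2$ matrices $x,y,\theta,\bar\theta$. With our ordering of indices they fit into

$$\bar z(w)=\begin{pmatrix}x&\theta\\ 1&0\\ \bar\theta&y\\ 0&1\end{pmatrix}$$

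We write $\rho$ for the ninth coordinate, called $x_0/y_0$ there. A group element $g$ acts by

$$g\,\bar z(w)=\bar z(w')\,h,\qquad \rho'=\rho\ \mathrm{sdet}\,h$$

where sdet has the internal block in the numerator. If $\mathcal O_p(w)$ is the half-BPS superfield of dimension $p$, then $\sum_{p\ge2}\rho^p\mathcal O_p(w)$ is a scalar.

We need the finite transformation with $\epsilon=-\Theta$, whose result we mark with a hat. Split $\Theta$ into $2\times2$ blocks and set $\Lambda=1-\Theta_{21}\bar\theta$. The second and fourth rows of $g\bar z$ give $h$, and the others then give

$$\hat x=(x-\Theta_{11}\bar\theta)\Lambda^{-1},\qquad \hat y=y+\bar\theta\Lambda^{-1}(\Theta_{21}y+\Theta_{22})$$

$$\hat\theta=\theta-\begin{pmatrix}1&-\hat x\end{pmatrix}\Theta\begin{pmatrix}y\\ 1\end{pmatrix},\qquad \hat\rho=\frac{\rho}{\det\Lambda} \tag{2}$$

### 2.3. Chiral

We use the following standard properties of IIB supergravity linearized about AdS$_5\times$S$^5$ [9,14].

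(a) The algebra $\mathfrak g$ acts on the fields by local transformations, which close on shell up to gauge transformations.

(b) The fields are graded by U(1) charge, which we count as a "depth". The axion-dilaton $\tau$ has depth 0, the dilatino 1, the 2-form 2, the gravitino 3, and the metric and 4-form 4. The conjugate fields continue to $\bar\tau$ at depth 8. A $Q$ transformation varies a field into fields one step deeper, and $\bar Q$ does the opposite. In particular,

$$\bar Q\tau=0,\qquad \Box\tau=0$$

(c) The Kaluza-Klein modes form multiplets dual to the $\mathcal O_p$. A term in $\mathcal O_p$ with $4-j$ more $\theta$'s than $\bar\theta$'s is dual to fields of depth $j$. The $\theta^0$ and $\theta^4$ terms (at $\bar\theta=0$) are dual to AdS$_5$ scalars. The second of these is the harmonic $\ell=p-2$ of $\tau$.

Points of AdS$_5\times$S$^5$ are pairs of 6-vectors with $X^2=-1$ and $Y^2=1$. Chiral superspace is the coset whose isotropy algebra consists of $\mathfrak{so}(4,1)\oplus\mathfrak{so}(5)$ and the $\bar Q$'s. We put the fermions on the left of the coset element, so the field strength is

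$$\Phi(X,Y,\Theta)=e^{\Theta\cdot Q}\,\tau(X,Y)$$

In these coordinates $Q$ translates $\Theta$, and $\bar Q$ fixes every point with $\Theta=0$.

### 2.4. Propagator

Let $P=(1,x,\frac12x^2)$ and $Z=(1,y,\frac12y^2)$ be the null 6-vectors of a boundary point, with $-2P_i\cdot P_j=x_{ij}^2$ and $-2Z_i\cdot Z_j=y_{ij}^2$. The bulk-to-boundary propagators of the modes of $\tau$, and their sum [2], are

$$\phi_\ell=\frac{(Y\cdot Z)^\ell}{(-X\cdot P)^{\ell+4}},\qquad \kappa=\sum_{\ell\ge0}\binom{\ell+3}{3}\rho^\ell\phi_\ell=\frac1{(-X\cdot P-\rho\,Y\cdot Z)^4}$$

All expressions are understood as power series in $\rho$.

Now consider the propagator $K$ from $\sum\rho^p\mathcal O_p$ to $\Phi$. By (c), only the $\theta^4$ term couples to $\tau$. So at $\Theta=0$ we have $K=\rho^2\theta^4\kappa$, which fixes our normalization of the $\mathcal O_p$. Invariance under $Q$ then determines the dependence on $\Theta$:

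$$K=\frac{\hat\rho^{\,2}\,\hat\theta^4}{\left[-X\cdot P(\hat x)-\hat\rho\ Y\cdot Z(\hat y)\right]^4} \tag{3}$$

Invariance under the rest of the group can be checked at $\Theta=0$, where the factor $\theta^4$ removes all terms of higher order in $\theta$. A $\bar Q$ transformation changes $x,y,\rho$ at order $\theta$, and $\theta$ at order $\theta^2$, so it has no effect. For a bosonic transformation, let $h_x$ and $h_y$ be the determinants of the diagonal blocks of $h$. Then

$$X\cdot P\to\frac{X\cdot P}{h_x},\qquad Y\cdot Z\to\frac{Y\cdot Z}{h_y},\qquad \rho\to\rho\,\frac{h_y}{h_x},\qquad \theta^4\to\frac{\theta^4}{h_x^2h_y^2}$$

and $K$ is unchanged. Seen from the bulk, the ninth coordinate is the relative scale that lets $P$ and $Z$ combine into one 12-vector $(P,\rho Z)$.

## 3. Scalar vertices

### 3.1. Kinematics

We need massless kinematics for $n\ge4$ particles, in both $d=10$ and $d=5$. The on-shell polynomials form the ring

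$$\mathcal R=\mathbb C[k_1,\dots,k_n]\Big/\Big(\sum_i k_i,\ k_1^2,\dots,k_n^2\Big)$$

We write $s_{ij}=k_i\cdot k_j$, and eliminate $k_n$ by momentum conservation.

We use three facts from commutative algebra [15].

- Homogeneous polynomials whose zero set has codimension equal to their number form a regular sequence. This means that each is a non-zero-divisor modulo the preceding ones. The same then holds in any order, and for any powers of them.
- Every relation $\sum q_ia_i=0$ among the members $q_i$ of a regular sequence has $a_i=\sum_j q_ja_{ij}$, with $a_{ij}$ antisymmetric.
- If the singular locus also has codimension at least 2 in the zero set, the quotient ring is normal. For a cone, it is then an integral domain.

We show that for $d\ge5$

$$k_1^2,\ \dots,\ k_n^2,\ s_{12},\ s_{13}\quad\text{is a regular sequence} \tag{4}$$

Restrict to the linear subspace where $k_j=c_je$ for $4\le j\le n-1$, with $e$ a fixed unit vector. The equations force $c_j=0$, and then $k_n^2=0$ gives $s_{23}=0$. So $k_1,k_2,k_3$ span a null plane, of some dimension $r\le3$.

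Null $r$-planes, when they exist, form a variety of dimension $rd-r(3r+1)/2$. The triples with $r=1,2,3$ thus form sets of dimension $d+1$, $2d-1$, $3d-6$. None of these exceeds $3d-6$. The codimension in our subspace is therefore $(n-4)+6=n+2$. Every component of the full zero set contains the origin, so it has at least this codimension. This proves (4).

In particular, each $s_{ij}$ can be canceled from equations in $\mathcal R$. Also, if $s_{13}^8a$ is divisible by $s_{12}^8$ in $\mathcal R$, so is $a$.

The gradients of the $k_i^2$ are linearly dependent only if some $k_i$ vanishes or all are collinear. Either case implies $s_{ij}=s_{il}=0$ for some distinct $i,j,l$. By (4) this has codimension 2, so $\mathcal R$ is a domain.

### 3.2. Symbols

Take $n$ scalars satisfying $(\Box-m_i^2)\phi_i=0$, on either AdS$_5\times$S$^5$ or AdS$_5$. By a *functional* we mean a local Lagrangian, linear in each $\phi_i$, modulo total derivatives and the field equations. It has finitely many derivatives, and its coefficients may be any smooth functions of position.

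Before using the field equations, we can integrate by parts to a unique form with no derivatives on $\phi_n$. The *order* is the number of derivatives in this form. The *symbol* $\sigma$ is its leading part, with derivatives replaced by momenta. The substitutions $\phi_i\to(\Box-m_i^2)\phi_i$ define $n$ commuting operations $\Box_i$, which multiply the symbol by $k_i^2$. The terms that vanish on shell are the sums $\sum\Box_iF_i$.

We must check that cancellations in such a sum cannot leave curvature terms with a nonzero on-shell symbol. Suppose its leading terms cancel. By (4), the leading symbols of the $F_i$ are then $\sum_jk_j^2a_{ij}$, with $a_{ij}$ antisymmetric. (Local orthonormal frames and a partition of unity give smooth $a_{ij}$.) Choose $F_{ij}=-F_{ji}$ with these symbols, and replace

$$F_i\to F_i-\sum_j\Box_jF_{ij}$$

This lowers the maximum order of the $F_i$. It leaves the sum unchanged, because the $\Box_i$ commute. After finitely many steps the leading terms no longer cancel, and the symbol of the sum is a combination of the $k_i^2$.

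Conversely, a symbol that vanishes in $\mathcal R$ can be removed with the field equations. So a nonzero functional has a well-defined minimal order, and a nonzero symbol with values in $\mathcal R$. Any representative whose symbol is nonzero in $\mathcal R$ has that order and symbol.

A Killing vector acting on $\phi_i$ alone multiplies the symbol by its contraction with $k_i$. More generally, a polynomial in such generators multiplies the symbol by its own leading part, evaluated at $E_i=E(k_i)$.

Let $\mathcal A$ be the space of isometry-invariant functionals of $n$ massless 10D scalars. We call these *scalar vertices*. The symbol of one is determined by its value at a point, which is an SO(4,1)$\times$SO(5) invariant in $\mathcal R$.

Every homogeneous invariant occurs. By complete reducibility it has an invariant polynomial representative, and in this we can replace momenta by symmetrized covariant derivatives. By induction on the order, every $f\in\mathcal A$ therefore has a manifestly invariant Lagrangian $\mathcal L_f$.

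### 3.3. Diagrams

The Witten diagram of a scalar vertex, in Euclidean AdS and at separated points, is

$$W_f(x_i,y_i,\rho_i)=\int_{\mathrm{AdS}_5}\int_{\mathrm S^5}\mathcal L_f(\kappa_1,\dots,\kappa_n) \tag{5}$$

The sphere integral of a term vanishes unless $\ell_i\le\sum_{j\ne i}\ell_j$ for all $i$. Each dimension $\ell_i+4$ is then less than the sum of the others. Covariant derivatives of $(-X\cdot P)^{-\Delta}$ are bounded by constant multiples of it, so the AdS integral converges.

We now show that $W_f\ne0$ if $f\ne0$, using a large-charge limit of the kind studied in [16]. At a point $(X_0,Y_0)$, choose real unit vectors $e_i$ tangent to AdS and $e_i'$ tangent to the sphere, each set consisting of distinct vectors. Choose them and positive rational numbers $b_i$ so that

$$\sum b_ie_i=\sum b_ie_i'=0$$

Put $P_i=X_0+e_i$, $Z_i=Y_0+ie_i'$ and $\ell_i=\lambda b_i$. Let $\lambda\to\infty$ through values that make all the $\ell_i$ even.

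The function $\sum b_i\ln(-X\cdot P_i)$ is strictly convex, with its minimum at $X_0$. On the sphere $|Y\cdot Z_i|\le1$, with equality for all $i$ only at $\pm Y_0$. These two points contribute equally, since $-1\in$ SO(6). At $(X_0,Y_0)$ the exponent is stationary, with the negative-definite Hessian

$$-\lambda\sum b_i\left[(1-e_ie_i^T)\oplus(1-e_i'e_i'^{T})\right]$$

If $f$ has order $D$, Laplace's method gives

$$\int\mathcal L_f(\phi_{\ell_1},\dots,\phi_{\ell_n})=C\lambda^{D-5}\left[\sigma(f)(k)+o(1)\right],\qquad k_i=b_i(e_i,ie_i'),\quad C\ne0$$

These $k_i$ are smooth points of the on-shell variety, and are real for signature (5,5). The restriction to rational $b_i$ leaves a dense set of such configurations, since the closure conditions can still be solved after a small change of the $b_i$. Because $\mathcal R$ is a domain, an element that vanishes on an open set of smooth real points is zero. Hence $W_f=0$ implies $\sigma(f)=0$, and so $f=0$.

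## 4. Supervertices

### 4.1. Chiral integrals

Now take $n$ independent copies ("legs") of all the linearized supergravity fields. Functionals are defined as before, and must be gauge invariant in each leg. Since we work modulo total derivatives, this allows Chern-Simons terms.

A separate copy of $\mathfrak g$ acts on each leg. We write $Q,\bar Q$ for the sums of the generators over all legs, and $\bar Q_{ij}$ for the sum over legs $i$ and $j$. A *supervertex* is a functional annihilated by all the total generators.

Functionals are graded by the total depth of their fields, and each graded part of a supervertex is again a supervertex. A functional of depth 0 contains only $\tau$'s. It is a scalar functional in the sense of section 3, and is killed by the $\bar Q$ of every leg. "Maximally U(1)-violating" means depth 16, the depth of $\bar\tau^2\tau^{n-2}$.

For any $f\in\mathcal A$, regarded as a functional of $\tau$, define

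$$Q^{16}f=\int d^{16}\Theta\ e^{\Theta\cdot Q}f=\int_{\mathrm{AdS}_5\times\mathrm S^5}\int d^{16}\Theta\ \mathcal L_f(\Phi_1,\dots,\Phi_n) \tag{6}$$

The covariant derivatives here are the bosonic ones, at fixed $\Theta$. This functional is local, has depth 16, and is invariant under $Q$ and $\mathfrak g_0$.

To check $\bar Q$, move a generator $\bar\epsilon$ through the exponential. It becomes

$$\bar\epsilon+[\bar\epsilon,\Theta]-\Theta\bar\epsilon\Theta$$

The first two terms annihilate $f$. The last acts on $e^{\Theta\cdot Q}f$ as the vector field $(\Theta\bar\epsilon\Theta)\cdot\partial_\Theta$, up to a sign. The divergence of this vector field is proportional to

$$4\,\mathrm{tr}(\bar\epsilon\Theta)+4\,\mathrm{tr}(\Theta\bar\epsilon)=0$$

so its $\Theta$ integral vanishes. Thus (6) is a supervertex.

In the other direction, a supervertex $L$ of depth 16 gives a scalar vertex for each pair of legs,

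$$f_{ij}=\bar Q_{ij}^{16}L\ \in\mathcal A$$

We call $L$ *null* if $f_{12}=0$. We will show that every $L$ is of the form (6) plus a null supervertex, and that null ones have no correlators.

### 4.2. Operators

Let $U$ be the enveloping algebra of the $n$ copies of $\mathfrak g$, and $U_0$ that of their bosonic parts. Assign order 1 to bosonic generators and order $\frac12$ to fermionic ones. The leading parts of operators, again called symbols, form an algebra $\mathcal C$.

In $\mathcal C$ the bosonic generators commute with everything, and generate a polynomial ring $\mathcal P$. The fermionic ones keep their anticommutators. By the Poincaré-Birkhoff-Witt theorem, $\mathcal C$ is a free $\mathcal P$-module of finite rank. Put $t_{ij}=t(E_i+E_j)\in\mathcal P$. By (1), it acts on symbols of 10D scalar functionals as a fixed nonzero multiple of $s_{ij}^8$.

We need three properties of $U$.

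**First**, define the 16-fold graded commutator with all the $Q_\alpha$,

$$T_{ij}=\Big(\prod_{\alpha=1}^{16}\mathrm{ad}\,Q_\alpha\Big)\,\bar Q_{ij}^{16}$$

(Elements of this kind, and the polynomial $t$, are familiar from the theory of typical representations [17].) In $\mathcal C$, each $\mathrm{ad}\,Q_\alpha$ replaces one $\bar Q_{ij}^\beta$ by $\{Q_\alpha,\bar Q_{ij}^\beta\}$, so all 16 together produce the determinant. On a supervertex, the terms with a $Q$ on the right vanish. Thus

$$\sigma(T_{ij})=\pm t_{ij},\qquad T_{ij}L=Q^{16}f_{ij} \tag{7}$$

The sign is the same for all pairs.

**Second**, let $B\in U$ preserve depth and have symbol $\sigma(B)\in\mathcal P$, and let $f\in\mathcal A$. Reorder $\bar Q_{12}^{16}BQ^{16}$ with all $\bar Q$'s on the right. Terms containing a $\bar Q$ kill $f$. The other terms contain no $Q$ either, since depth is preserved, so they lie in $U_0$. At leading order $\sigma(B)$ factors out, and the 16 anticommutators again give a determinant. Therefore

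$$\sigma\big(\bar Q_{12}^{16}\,B\,Q^{16}f\big)=\pm t_{12}\,\sigma(B)\,\sigma(f) \tag{8}$$

whenever the right side is nonzero in $\mathcal R$. This sign is also fixed.

**Third**, for any $u\in U$ there are $A\in U_0$, $B\in U$ and $N\ge1$ such that

$$Au=BT_{12},\qquad \sigma(A)=t_{12}^N \tag{9}$$

This is a form of the Ore condition for filtered rings [18], and we include the proof.

Let $M=U/UT_{12}$, and let $M_m$ be the image of the operators of order at most $m$. The symbols of $M$ form a finitely generated $\mathcal P$-module, annihilated by $t_{12}$. Choose $\hat t\in U_0$ with symbol $t_{12}$. Although $\hat t$ has order 16, it then raises orders in $M$ by at most $16-\frac12$. If $u$ has order $m_0$, it follows that

$$\hat t^{\,N}u\in M_{m_0+16N-N/2}$$

Since $\mathcal P$ is Noetherian, the symbols of the submodule $U_0u\subset M$ are generated by those of finitely many elements $u_au$, with $u_a\in U_0$. Let $m_1$ be the largest order of the $u_a$. By subtracting leading terms repeatedly, any element of $U_0u\cap M_m$ can be written as $A'u$, with $A'\in U_0$ of order at most $m+m_1$.

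For $N>2(m_0+m_1)$ we thus have $\hat t^{\,N}u=A'u$ in $M$, with $A'$ of order less than $16N$. Then $A=\hat t^{\,N}-A'$ satisfies (9).

### 4.3. Division

Take $u=T_{13}$ in (9):

$$AT_{13}=BT_{12}$$

We may keep only the depth-preserving part of $B$, since the other three operators preserve depth. Because $\mathcal C$ is free over $\mathcal P$, comparing symbols gives $\sigma(B)=t_{12}^{N-1}t_{13}$.

Apply this identity to a supervertex $L$ of depth 16, use (7), and then act with $\bar Q_{12}^{16}$. The result is an equation between scalar functionals:

$$\bar Q_{12}^{16}\,A\,Q^{16}f_{13}=\bar Q_{12}^{16}\,B\,Q^{16}f_{12}$$

By (8) and (4), the left side vanishes only if $f_{13}=0$, and the right side only if $f_{12}=0$. So these two vanish together. Repeating this for other legs shows that being null does not depend on the pair chosen.

If $L$ is not null, the two sides have symbols $\pm t_{12}^{N+1}\sigma(f_{13})$ and $\pm t_{12}^Nt_{13}\,\sigma(f_{12})$. Canceling common factors,

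$$s_{12}^8\,\sigma(f_{13})=s_{13}^8\,\sigma(f_{12})$$

By (4), this implies

$$\sigma(f_{12})=s_{12}^8\,r$$

for a unique homogeneous $r\in\mathcal R$. Uniqueness makes $r$ invariant under SO(4,1)$\times$SO(5), so it is the symbol of a scalar vertex.

By (8) with $B=1$, a suitable multiple $f'$ of that vertex makes $\bar Q_{12}^{16}Q^{16}f'$ agree with $f_{12}$ at leading order. Then $L-Q^{16}f'$ is a supervertex whose $f_{12}$ has lower order. Orders are nonnegative integers, so after finitely many subtractions $f_{12}=0$. We have proven

$$L=Q^{16}f+L',\qquad f\in\mathcal A,\quad L'\ \text{null} \tag{10}$$

The decomposition is unique, because by (8) $Q^{16}f$ is null only for $f=0$. It therefore commutes with permutations of the legs. If $L$ is symmetric, as it is when it comes from an action, then so is $f$, which is then a vertex for a single scalar.

We can also bound the order of $f$, which by construction is 16 less than that of $f_{12}$. No leg has depth above 8, so only the $\bar\tau_1\bar\tau_2\tau_3\cdots\tau_n$ part of $L$ contributes to $f_{12}$. Each supersymmetry transformation adds at most half a unit of dimension, so $\bar Q^8\bar\tau$ contains at most 4 derivatives of $\tau$. Hence if that part of $L$ has $8+D$ derivatives, $f$ has at most $D$.

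### 4.4. Remainder

A null supervertex satisfies $T_{12}L'=0$, by (7). Taking $u=1$ in (9) gives a purely bosonic operator that annihilates it:

$$AL'=0,\qquad A\in U_0,\quad \sigma(A)=t_{12}^N$$

Now put each leg in any Kaluza-Klein mode that is an AdS$_5$ scalar, and integrate over the sphere. The result $L_5'$ is a functional of 5D scalars carrying finite-dimensional SU(4) indices. This reduction commutes with $U_0$, so $AL_5'=0$.

In 5D the SU(4) generators are matrices, and have order zero. The 5D symbol of $A$ is therefore found by setting $E_S=0$ in $t_{12}^N$. By (1) it is a nonzero multiple of $s_{12}^{8N}$, where the momenta are now 5D.

By (4) for $d=5$, this factor can be canceled. Section 3.2 then gives

$$L_5'=0 \tag{11}$$

So on any set of AdS$_5$ scalar modes, a null supervertex is a total derivative on shell. This holds at every Kaluza-Klein level, including the lowest.

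## 5. AdS/CFT

### 5.1. Correlators

A supervertex contributes to the correlator of $n$ superfields $\sum\rho^p\mathcal O_p$ when its legs are replaced by bulk-to-boundary propagators. We work at separated points and drop total derivatives. (Surface terms can matter only when one dimension is at least the sum of the others. They are not determined by the bulk vertex, and we make no claim about them.)

For the chiral integral (6), we substitute $K$ for each $\Phi$. The hats in (3) act only on boundary coordinates, so they commute with bulk derivatives. Doing the bosonic integral first, we find

$$G_f=\int d^{16}\Theta\ \Big(\prod_{i=1}^n\hat\rho_i^{\,2}\,\hat\theta_i^4\Big)\ W_f(\hat x_i,\hat y_i,\hat\rho_i) \tag{12}$$

The nilpotent shifts (2) are defined by Taylor expansion. This formula contains every component of every multiplet.

At $\bar\theta_i=0$ only the $\theta$'s are shifted, and (12) factorizes:

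$$G_f=\mathcal I_n\,\Big(\prod\rho_i^2\Big)\,W_f,\qquad \mathcal I_n=\int d^{16}\Theta\ \prod_{i=1}^n\left[\theta_i-\begin{pmatrix}1&-x_i\end{pmatrix}\Theta\begin{pmatrix}y_i\\ 1\end{pmatrix}\right]^4$$

Here $\mathcal I_n$ is the nilpotent invariant of [7].

If we also set $\theta_1=\dots=\theta_4=0$, then $\mathcal I_n=I\,\theta_5^4\cdots\theta_n^4$. The factor $I$ is the determinant of the linear map from $\Theta$ to the first four shifts. To evaluate it, put the first three $x$'s and $y$'s at $0,\infty,1$. The first two shifts are then the off-diagonal blocks of $\Theta$, and the third equates its diagonal blocks. What remains is $\Theta_{11}\mapsto\Theta_{11}y_4-x_4\Theta_{11}$. So

$$I\propto(z-\alpha)(z-\bar\alpha)(\bar z-\alpha)(\bar z-\bar\alpha)$$

where $z,\bar z$ and $\alpha,\bar\alpha$ are the eigenvalues of $x_4$ and $y_4$. This is the usual prefactor of the interacting 4-point function.

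### 5.2. Correspondence

We finish with a standard frame argument [7]. Since $I\ne0$ at generic points, the $Q$'s can be used to set $\theta_1,\dots,\theta_4$ to zero. The $\bar Q$'s do the same for $\bar\theta_1,\dots,\bar\theta_4$. An invariant correlator is determined by its value in this frame.

By (c), a supervertex of depth $j$ gives terms with $4n-j$ more $\theta$'s than $\bar\theta$'s. In our frame nothing survives for $j<16$. For $n=4$ nothing survives for $j>16$ either. For $j=16$ the only term is

$$\theta_5^4\cdots\theta_n^4\ F(x,y,\rho)$$

and all the fields dual to $F$ are AdS$_5$ scalars. By (11), $F=0$ for a null supervertex, so its whole correlator vanishes.

Together with (6), (10) and section 3.3, this proves the main result:

> Let $n\ge4$. The boundary correlator of any local, PSU(2,2|4)-invariant, maximally U(1)-violating $n$-point vertex of linearized IIB supergravity on AdS$_5\times$S$^5$ is given by (12), for exactly one scalar vertex $f$. Every scalar vertex occurs. If the axion-dilaton part of the supervertex has $8+D$ derivatives, $f$ has at most $D$. For $n=4$ this holds with no condition on the U(1) charge.

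### 5.3. Examples

By the derivative bound, there is no contribution with fewer than 8 derivatives. At 8 derivatives the only one is $\int d^{16}\Theta\,\Phi^n$. For each $n$, one constant therefore fixes these correlators for all Kaluza-Klein modes.

To write them out, let $\ell_i=p_i-2$ and $J=\frac12\sum\ell_i$. A Gaussian integral over $\mathbb R^6$ gives

$$\int_{\mathrm S^5}\prod_i(Y\cdot Z_i)^{\ell_i}=\frac{2\pi^3\prod\ell_i!}{4^J\,\Gamma(J+3)}\sum_{d}\prod_{i<j}\frac{(-y_{ij}^2)^{d_{ij}}}{d_{ij}!}$$

The sum is over nonnegative integers $d_{ij}=d_{ji}$ with $\sum_{j\ne i}d_{ij}=\ell_i$. With $\Delta_i=\ell_i+4$, the AdS integral is [19]

$$\int_{\mathrm{AdS}_5}\prod_i(-2X\cdot P_i)^{-\Delta_i}=\frac{\pi^2\,\Gamma(J+2n-2)}{2\prod\Gamma(\Delta_i)}\int[d\delta]\prod_{i<j}\frac{\Gamma(\delta_{ij})}{(x_{ij}^2)^{\delta_{ij}}}$$

where the Mellin variables satisfy $\sum_{j\ne i}\delta_{ij}=\Delta_i$. The binomial coefficients in $\kappa$ cancel the factorials of the individual legs. The coefficient of $\prod\rho_i^{\ell_i}$ in (5) is then

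$$\pi^5\Big(\frac83\Big)^n\ \frac{\Gamma(J+2n-2)}{\Gamma(J+3)}\ \sum_d\int[d\delta]\ \prod_{i<j}\frac{\Gamma(\delta_{ij})}{d_{ij}!}\,\frac{(-y_{ij}^2)^{d_{ij}}}{(x_{ij}^2)^{\delta_{ij}}}$$

For $n=4$ the ratio of $\Gamma$'s is $(J+3)(J+4)(J+5)$, which is the known $\alpha'^3$ correction [2]. For $n>4$ the formula extends the leading contact term of [8] from the stress-tensor multiplet to arbitrary modes.

We can also count the quartic vertices with any number of derivatives. There are three independent momenta, so the invariants are freely generated by 6 inner products in AdS and 6 in the sphere. Under permutations of the legs, each set is $\mathbf 4\oplus\mathbf 2$. Here $\mathbf 4$ is the permutation representation and $\mathbf 2$ is the 2-dimensional irreducible one. The conditions $k_i^2=0$ remove one $\mathbf 4$.

Averaging over the five conjugacy classes of permutations, the generating function for symmetric polynomials on $\mathbf 4\oplus\mathbf 2\oplus\mathbf 2$ is

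$$\frac1{24}\left[\frac1{(1-q)^8}+\frac6{(1-q)^2(1-q^2)^3}+\frac3{(1-q)^4(1-q^2)^2}+\frac{8(1-q)}{(1-q^3)^3}+\frac6{(1-q^2)^2(1-q^4)}\right]$$

$$=1+q+5q^2+12q^3+26q^4+\cdots$$

The coefficient of $q^m$ is the number of new, linearly independent contact correlators when $f$ has $2m$ derivatives. All of these vertices can be written with the 10D metric and Ricci tensor, since those two tensors span the projectors onto AdS$_5$ and S$^5$. The one at $m=1$ is $\phi^2R^{ab}\nabla_a\phi\nabla_b\phi$, which is the first ambiguity found in [2].

### 5.4. Strings

The result of section 5.2 uses only linearized supergravity. To apply it to the tree-level string, we assume that the effective action is local and supersymmetric at each order in $\alpha'$. We also assume that, after a local field redefinition, its expansion about AdS$_5\times$S$^5$ agrees with supergravity through cubic order in the fields, and its symmetry transformations agree through quadratic order. The second assumption is the bulk counterpart of the nonrenormalization of half-BPS 2- and 3-point functions [20]. We have not derived it.

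Expand the action as $S_2+S_3+S_4+\cdots$ and a transformation as $\delta_0+\delta_1+\cdots$, with $\delta_0$ linear in the fields. Invariance at fourth order is

$$\delta_0S_4+\delta_1S_3+\delta_2S_2=0$$

Subtract the same identity for supergravity. The middle terms cancel, and the last ones vanish by the linearized field equations. Gauge invariance works the same way. So the correction to $S_4$ is a supervertex, and the exchange diagrams are those of supergravity.

Under these assumptions, then, the correction to the 4-point functions of all half-BPS primaries is $I\,(\prod\rho_i^2)\,W_f$ at each order in $\alpha'$, for a unique local quartic scalar vertex $f$. This is the effective action of [2]. Since every $f$ is allowed by linearized supersymmetry, its coefficients must come from further input, such as that used in [4,5].

## REFERENCES

[1] W. Siegel, *AdS/CFT in superspace*, arXiv:1005.2317;
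M. Hatsuda and W. Siegel, hep-th/0211184, arXiv:0709.4605.

[2] T. Abl, P. Heslop and A.E. Lipstein, *JHEP* **04** (2021) 237, arXiv:2012.12091.

[3] S. Caron-Huot and A.-K. Trinh, *JHEP* **01** (2019) 196, arXiv:1809.09173.

[4] *The Ten-Dimensional AdS Virasoro-Shapiro Amplitude*, arXiv:2612.44922;
for the lowest mode see also L.F. Alday and T. Hansen, *JHEP* **10** (2023) 023, arXiv:2306.12786.

[5] M. Cho, J. Gomide, R.S. Pitombo and J. Scheinpflug, arXiv:2612.35648.

[6] R.H. Boels, arXiv:1204.4208;
Y. Wang and X. Yin, arXiv:1502.03810, arXiv:1505.05861;
M.B. Green and C. Wen, arXiv:1904.13394.

[7] B. Eden, P.S. Howe and P.C. West, hep-th/9905085;
B. Eden, A.C. Petkou, C. Schubert and E. Sokatchev, hep-th/0009106;
B. Eden, P. Heslop, G.P. Korchemsky and E. Sokatchev, arXiv:1108.3557.

[8] M.B. Green and C. Wen, arXiv:2009.01211.

[9] P. Heslop and P.S. Howe, *Phys. Lett. B* **502** (2001) 259, hep-th/0008047.

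[10] P. Dai, R.-N. Huang and W. Siegel, *JHEP* **03** (2010) 001, arXiv:0911.2211.

[11] N. Berkovits and T. Fleury, arXiv:1212.3296;
T. Fleury and L.N.S. Martins, *JHEP* **07** (2021) 210, arXiv:2104.03333;
T. Fleury, L.N.S. Martins and D. Zavaleta, arXiv:2610.22502.

[12] N. Dorey, T.J. Hollowood, V.V. Khoze, M.P. Mattis and S. Vandoren, hep-th/9901128;
M.B. Green and S. Kovacs, hep-th/0212332.

[13] R.R. Metsaev and A.A. Tseytlin, *Nucl. Phys. B* **533** (1998) 109, hep-th/9805028.

[14] J.H. Schwarz, *Nucl. Phys. B* **226** (1983) 269;
P.S. Howe and P.C. West, *Nucl. Phys. B* **238** (1984) 181;
H.J. Kim, L.J. Romans and P. van Nieuwenhuizen, *Phys. Rev. D* **32** (1985) 389;
M. Günaydin and N. Marcus, *Class. Quant. Grav.* **2** (1985) L11;
K. Intriligator, hep-th/9811047.

[15] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995), chapters 17 and 18.

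[16] F. Aprile and P. Vieira, arXiv:2007.09176.

[17] V.G. Kac, *Lect. Notes Math.* **676** (1978) 597;
M. Gorelik, *Ann. Inst. Fourier* **50** (2000) 1745.

[18] H. Li and F. Van Oystaeyen, *Zariskian Filtrations* (Kluwer, 1996).

[19] K. Symanzik, *Lett. Nuovo Cim.* **3** (1972) 734;
J. Penedones, *JHEP* **03** (2011) 025, arXiv:1011.1485.

[20] S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, hep-th/9806074;
M. Baggio, J. de Boer and K. Papadodimas, arXiv:1203.1036.
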